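# Optimal bounds on energy shifts in terms of phase shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** To find how much must be known about a container in order to calculate energy levels from phase shifts, we study a scatterer of range $b$ whose center is at least a distance $R$ from walls of arbitrary shape. Only the $N$ unperturbed states with momenta below a cutoff $\Lambda$ are taken as known. We derive the best possible upper and lower bounds on each level. For a central potential they are the roots of two $N\times N$ determinants that contain the phase shifts in all partial waves. We prove that for a level of energy $E$ the bounds differ by at most an explicit prefactor times $\exp[-2(R-b)\sqrt{\Lambda^2-E}]$. An exactly solvable example in a cubic box shows that no method using the same information can have a larger exponent. Finally, we treat traps and show that the augmented plane wave method converges exponentially for nontouching muffin-tin spheres.

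## I. Introduction

Relations between confined spectra and scattering data go back to the virial coefficient of Beth and Uhlenbeck [1] and to Fumi's formula for the energy of an impurity [2]. Lüscher's condition for a periodic box [3] and that of Busch *et al.* for a harmonic trap [4] are now standard routes from computed energies to phase shifts. They have been extended to many partial waves with spin [5], to coupled channels [6], and to finite-range corrections in traps [7].

For a container of arbitrary shape, Yu, Baym, and Pethick [8] showed that the levels $E=k^2$ in the presence of an s-wave scatterer at the origin satisfy

$$
\frac{k}{4\pi}\cot\delta_0=\lim_{r\to0}\left[\sum_n\frac{\phi_n(\mathbf r)\phi_n^*(0)}{p_n^2-k^2}-\frac1{4\pi r}\right], \tag{1}
$$

where $\phi_n$ and $p_n^2$ are the unperturbed states and energies. This formula omits the higher partial waves. It also requires infinitely many states, whereas for a general shape only finitely many can be computed. Truncation is delicate: as Ref. [8] points out, even in a sphere the result depends on where a sharp cutoff is placed between two levels.

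Higher partial waves can be added in the manner of Korringa, Kohn, and Rostoker [9], at the price of an infinite determinant with a divergent sum in its elements. The usual treatment of such sums is Ewald's splitting [10]. If only the distance $R$ to the walls is known, splitting at imaginary time $s$ leaves errors of order $e^{-R^2/s}$ from the walls and $e^{-\Lambda^2s}$ from the omitted states. The total is at best of order $e^{-R\Lambda}$. For periodic Coulomb sums, prolate splitting functions have recently been shown to double the exponent and to be optimal among splittings [11]. Those results concern the Green function in one geometry. They neither bound the energy levels nor limit what other methods could achieve.

Our purpose is to determine exactly what finitely many unperturbed states imply for the levels. We find the best possible bounds $E_j^-\le E_j\le E_j^+$ for any container and any scatterer of range $b$, and express them through the phase shifts when the potential is central. We then prove that their difference falls as $e^{-2(R-b)\Lambda}$, up to a power of $\Lambda$, and that this exponent is optimal.

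Several classical ideas enter. The upper bound extends Slater's augmented plane wave (APW) construction [12] to an arbitrary container. The lower bound uses Krein's smallest positive extension of an operator [13], and is related to the bounds of Lehmann and of Bazley and Fox [14]. The error estimate combines the finite speed of wave propagation, used as in Ref. [15], with the Chebyshev-type filter of antenna theory [16]. To our knowledge the lower determinant, the error estimate, and its optimality are new.

Section II fixes notation in a sphere. In Sec. III we construct the bounds, and in Sec. IV we write them in terms of phase shifts. Section V contains the error estimate and Sec. VI the example that proves its optimality. Central potentials, crystals, and traps are the subject of Sec. VII. Units are such that $\hbar=2M=1$.

## II. Energy levels in a sphere

Consider first a central potential of range $b<R$, and let $w_l(r)/r$ be the regular radial solution at energy $E=k^2$. For $r>b$,

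$$
w_l(r)\propto r\,[\,j_l(kr)\cos\delta_l-n_l(kr)\sin\delta_l\,],
$$

continued analytically when $E<0$. The logarithmic derivative

$$
\beta_l(E)=w_l'(R)/w_l(R) \tag{2}
$$

is therefore fixed by the phase shift. In particular, $\beta_0=k\cot(kR+\delta_0)$. A hard wall at $r=R$ requires $\beta_l=\infty$, which for s-waves reads $kR+\delta_0=\nu\pi$.

We shall also need the boundary condition obeyed by free waves of energy $\Lambda^2$,

$$
\beta_l(E)=\lambda_l\equiv\frac{d}{dr}\ln[\,rj_l(\Lambda r)\,]\Big|_{r=R}. \tag{3}
$$

A bound state of energy $-\kappa^2$ is raised by the hard wall and lowered by condition (3) with $\Lambda\to0$. Both shifts are of order $e^{-2\kappa R}$, the familiar exponential insensitivity of bound states to the walls [3]. We shall see that once the states below $\Lambda^2$ are included explicitly, every level behaves like a bound state with threshold $\Lambda^2$.

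## III. Bounds in an arbitrary container

Let $B$ be the open ball $r<R$. The space of states is the direct sum of $L^2(B)$ and a space of outside components, about which we assume nothing. By a *container* we mean a self-adjoint operator $H_0$, bounded below, that acts as $-\nabla^2$ on smooth functions with compact support in $B$. This covers walls of any shape that do not enter $B$, any self-adjoint boundary conditions, local or not, and any fields outside $B$. A periodic cube of side $L$ is a container with $R=L/2$.

Let $W_1$ and $W_2$ be the closures of these smooth functions in the Sobolev norms with one and two derivatives. Functions in $W_1$ vanish at $r=R$, and those in $W_2$ also have zero slope there. Since $H_0$ is closed, $W_2$ lies in its domain.

For any $g$ in that domain, symmetry of $H_0$ gives $H_0g=-\nabla^2g$ inside $B$. By elliptic regularity, $g$ then has two square-integrable derivatives on compact subsets of $B$. Hence the product of $g$ with a smooth function of compact support in $B$ lies in $W_2$. So does $g$ itself if its support is a compact subset of $B$.

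We suppose that the spectrum of $H_0$ below $\Lambda^2$ consists of $N$ eigenvalues $p_n^2$, with orthonormal eigenstates $\phi_n$. We call the $p_n^2$, together with the restrictions of the $\phi_n$ to $B$, the *data* of the container. Let $P$ be the projector onto the $\phi_n$, and let $Q=1-P$.

The scatterer is a bounded Hermitian operator $v$ acting only in the region $r\le b<R$. It need not be central or local. The levels $E_1\le E_2\le\dots$ of $H=H_0+v$ are defined by the min–max principle. The local regularity just noted makes $v$ compact relative to $H_0$, so the levels below $\Lambda^2$ are eigenvalues.

The data determine the action of $H_0$, and all inner products, on the space

$$
\mathcal D=\mathrm{span}\{\phi_1,\dots,\phi_N\}+W_2. \tag{4}
$$

We now construct the two extreme containers that agree with $H_0$ on $\mathcal D$.

The first, $H_0^+$, is the Friedrichs extension of $H_0$ restricted to $\mathcal D$, acting in the closure $\bar{\mathcal D}$. Its form domain is $\mathrm{span}\{\phi_n\}+W_1$. The $\phi_n$ are eigenstates of $H_0^+$. On their orthogonal complement $H_0^+\ge\Lambda^2$, because this inequality holds on $Q\mathcal D\subset\mathcal D$. Thus $H_0^+$ is a container with the given data. The levels $E_j^+$ of $H_0^++v$ are the Rayleigh–Ritz values of $H$ on $\mathcal D$, so $E_j\le E_j^+$.

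For the second, put $K=H_0-\Lambda^2$. The space

$$
K\mathcal D=\mathrm{span}\{\phi_n\}+(\nabla^2+\Lambda^2)W_2
$$

is closed, since the elliptic operator $\nabla^2+\Lambda^2$ has closed range on $W_2$. Its orthogonal complement $\mathcal N$ consists of the states $h$ with

$$
\langle\phi_n|h\rangle=0\ \ \text{for all } n,\qquad(\nabla^2+\Lambda^2)h=0\ \ \text{in }B. \tag{5}
$$

We define $H_0^-=\Lambda^2+K^-$ by

$$
K^-(g+h)=Kg,\qquad g\in\mathcal D,\quad h\in\mathcal N. \tag{6}
$$

This is unambiguous. If $g$ lies in both $\mathcal D$ and $\mathcal N$, then $Kg$ is orthogonal to $\mathcal D$ and lies in $\bar{\mathcal D}$, so it vanishes.

The operator $K^-$ is symmetric, and its domain is dense because $\mathcal N$ contains the orthogonal complement of $\mathcal D$. It is also self-adjoint. Indeed, if $y$ is in the domain of the adjoint, then $(K^-)^\dagger y$ is orthogonal to $\mathcal N$ and so equals $Kg$ for some $g\in\mathcal D$. It follows that $y-g\in\mathcal N$.

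The $\phi_n$ are eigenstates of $H_0^-$. For $g\in Q\mathcal D$ and $h\in\mathcal N$ we have

$$
\langle g+h|K^-|g+h\rangle=\langle g|K|g\rangle\ge0.
$$

Thus $H_0^-$ too is a container with the given data.

To compare $H_0^-$ with $H_0$, recall that the quadratic form of a nonnegative self-adjoint operator $X$ is

$$
\langle\psi|X|\psi\rangle=\sup_y\,\big[\,2\,\mathrm{Re}\langle Xy|\psi\rangle-\langle y|X|y\rangle\,\big], \tag{7}
$$

where $y$ runs over the domain of $X$. We apply this on the range of $Q$. For $X=K^-$ and $y=g+h$, the bracket equals the bracket for $X=K$ and $y=g$. The supremum for $K^-$ is therefore taken over a subset of the values that occur for $K$.

On the range of $P$ the two operators agree, so $H_0^-\le H_0$. The levels $E_j^-$ of $H_0^-+v$ consequently satisfy $E_j^-\le E_j$. On the orthogonal complement of $\mathcal D$ the operator $H_0^-+v$ equals $\Lambda^2$, so its levels below $\Lambda^2$ depend only on the data and on $v$.

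To sum up, every container with the given data has

$$
E_j^-\le E_j\le E_j^+ \tag{8}
$$

for each level below $\Lambda^2$. Each bound is itself the level of a container with the same data. Neither can be improved without further information.

## IV. The bounds in terms of phase shifts

We now take $v$ to be a central potential, possibly dependent on $l$. With $\mu=(l,m_l)$, we expand any function in $B$ as $\psi=\sum_\mu\psi_\mu(r)Y_\mu/r$. Let $f_{n\mu}$ and $f'_{n\mu}$ be the value and slope at $r=R$ of the radial components of $\phi_n$. The overlaps of the outside parts of the states are

$$
O_{mn}=\delta_{mn}-\int_Bd^3r\,\phi_m^*\phi_n .
$$

In this section we assume that the $\phi_n$ are smooth up to $r=R$ and that $O$ is nonsingular. Both conditions hold for the periodic cube and for any empty, connected cavity that contains the closed ball, since the $\phi_n$ are then analytic. Green's theorem gives

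$$
(p_m^2-p_n^2)\,O_{mn}=\sum_\mu\big(f'^*_{m\mu}f_{n\mu}-f^*_{m\mu}f'_{n\mu}\big). \tag{9}
$$

An eigenstate of $H_0^++v$ has the form $\psi=\Phi+\chi$, with $\Phi=\sum_nc_n\phi_n$ and $\chi\in W_1$. Stationarity with respect to $\chi$ says that $\psi$ solves the Schrödinger equation in $B$. At $r=R$, therefore, $\psi_\mu=\Phi_\mu$ and $\psi'_\mu=\beta_l\Phi_\mu$. Stationarity with respect to the $c_m$ gives

$$
(p_m^2-E)\langle\phi_m|\psi\rangle+\langle\phi_m|v|\psi\rangle=0 .
$$

The outside contributes $(p_m^2-E)\sum_nO_{mn}c_n$ to the left side. Inside, $(v-E)\psi=\nabla^2\psi$ and $p_m^2\phi_m=-\nabla^2\phi_m$, so the contribution is $\sum_\mu(f^*_{m\mu}\psi'_\mu-f'^*_{m\mu}\psi_\mu)$. Using Eq. (9), we find $\sum_nM^+_{mn}c_n=0$, where

$$
M^+_{mn}(E)=(p_n^2-E)\,O_{mn}+\sum_\mu f^*_{m\mu}\big(\beta_lf_{n\mu}-f'_{n\mu}\big). \tag{10}
$$

An eigenstate of $H_0^-+v$ with $E<\Lambda^2$ has the form $\psi=\Phi+\chi+h$, with $\chi\in W_2$ and $h\in\mathcal N$. By Eq. (6), $\psi$ again solves the Schrödinger equation in $B$, while outside

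$$
h=-\sum_nc_n\frac{p_n^2-E}{\Lambda^2-E}\,\phi_n . \tag{11}
$$

Inside, Eq. (5) makes $h_\mu$ proportional to $rj_l(\Lambda r)$. Since $\chi$ has zero value and slope at $r=R$, we have there $\beta_l(\Phi_\mu+h_\mu)=\Phi'_\mu+\lambda_lh_\mu$, or

$$
h_\mu(R)=-\sum_nc_n\frac{\beta_lf_{n\mu}-f'_{n\mu}}{\beta_l-\lambda_l}. \tag{12}
$$

It remains to impose $\langle\phi_m|h\rangle=0$. By Green's theorem,

$$
(\Lambda^2-p_m^2)\int_Bd^3r\,\phi_m^*h=\sum_\mu\big(f'^*_{m\mu}-\lambda_lf^*_{m\mu}\big)h_\mu(R).
$$

Adding the outside part from Eq. (11), we obtain $\sum_nM^-_{mn}c_n=0$, where

$$
M^-_{mn}(E)=\frac{(\Lambda^2-p_m^2)(p_n^2-E)}{\Lambda^2-E}\,O_{mn}
+\sum_\mu\frac{\big(f'^*_{m\mu}-\lambda_lf^*_{m\mu}\big)\big(\beta_lf_{n\mu}-f'_{n\mu}\big)}{\beta_l-\lambda_l}. \tag{13}
$$

Both derivations can be reversed. At large $l$ the $f_{n\mu}$ and $f'_{n\mu}$ fall faster than any power, while $\beta_l\simeq(l+1)/R$ and $\beta_l-\lambda_l\simeq(\Lambda^2-E)R/(2l+3)$. The partial-wave series built from a null vector $c$ therefore converge and define an eigenstate, which is nonzero because $O$ is nonsingular.

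The bounds (8) are thus the roots of

$$
\det M^\pm(E)=0, \tag{14}
$$

each counted according to the dimension of the null space. The scatterer enters only through its phase shifts, and no divergent sum occurs.

The exceptions are the isolated energies at which $\beta_l=\infty$ in Eq. (10) or $\beta_l=\lambda_l$ in Eq. (13). There one keeps the amplitudes of the affected partial waves as extra unknowns instead of eliminating them. For $N=0$ these are the only levels, and we recover the two spheres of Sec. II.

If $v$ acts only on s-waves, we may count all components with $l>0$ as part of the outside. The arguments of Secs. III–V are unchanged, with radial functions in place of functions on $B$. The data then reduce to the terms of Eq. (1) below the cutoff:

$$
f_n=\sqrt{4\pi}\,\phi_n(0)\frac{\sin p_nR}{p_n},\qquad f'_n=\sqrt{4\pi}\,\phi_n(0)\cos p_nR,
$$

$$
O_{mn}=\delta_{mn}-\frac{4\pi\phi_m^*(0)\phi_n(0)}{p_mp_n}\int_0^Rdr\,\sin p_mr\,\sin p_nr .
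$$

Since $\beta_0$ now enters $M^+$ through a term of rank one, the equation for the upper bound becomes

$$
\tan(kR+\delta_0)=-k\sum_{m,n=1}^Nf_m(A^{-1})_{mn}f_n^*, \tag{15}
$$

with $A_{mn}=(p_n^2-k^2)O_{mn}-f_m^*f'_n$. This is a finite replacement for Eq. (1). The left side is that of a hard sphere, and the right side contains all the dependence on shape.

## V. Accuracy of the bounds

We return to a general scatterer and show that its eigenstates lie exponentially close to $\mathcal D$. The tool is the auxiliary wave equation $\ddot y+(H_0-\Lambda^2)y=0$, with propagators

$$
C(t)=\cos\big(t\sqrt{H_0-\Lambda^2}\big),\qquad S(t)=\int_0^tds\,C(s).
$$

These have two properties. First, $\|QC(t)\|\le1$, because $H_0\ge\Lambda^2$ on the range of $Q$.

Second, if $g$ is supported in $r\le\rho$ and $\rho+t<R$, then $C(t)g$ and $S(t)g$ are supported in $r\le\rho+t$. To see this for smooth $g$, solve $\ddot y=(\nabla^2+\Lambda^2)y$ in free space. The solution spreads with unit speed, so it remains smooth with compact support in $B$. It therefore also solves the equation in the container, whose solution is unique. The general case follows by approximation.

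Fix a level $E_j<\Lambda^2$ and let $\kappa_i=\sqrt{\Lambda^2-E_i}$ for $i\le j$. Write $\kappa=\kappa_j$, assume $\kappa(R-b)>1$, and set

$$
t=R-b-1/\kappa,\qquad\epsilon=1/\cosh\kappa t<1 .
$$

Let $E_*$ be any lower bound on the spectra of both $H_0$ and $H$. Then $\hat H_0=H_0-E_*$ and $\hat H=H-E_*$ are nonnegative.

To make the estimate independent of the size of $v$, we cut out the scatterer. Choose a smooth function $\alpha(r)$ that rises from $0$ for $r\le b$ to $\pi/2$ for $r\ge b'$, with $b'<b+1/\kappa$ and $|\alpha'|\le2\kappa$. Let $\theta=\sin\alpha$ and $\zeta=\cos\alpha$, with $\theta=1$ and $\zeta=0$ on the outside components. Both preserve the domain of $H_0$.

The double commutator $[\theta,[\theta,H_0]]=-2\theta'^2$ and its analog for $\zeta$ give the standard localization identity [17]

$$
\langle\theta g|\hat H_0|\theta g\rangle+\langle\zeta g|\hat H_0|\zeta g\rangle=\langle g|\hat H_0|g\rangle+\|\alpha'g\|^2 .
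$$

The same identity holds for $\hat H$, since $\theta v=v\theta=0$ and $\zeta v=v\zeta=v$. Dropping the nonnegative second term, we have

$$
\langle\theta g|\hat H|\theta g\rangle=\langle\theta g|\hat H_0|\theta g\rangle\le\min\big\{\langle g|\hat H|g\rangle,\langle g|\hat H_0|g\rangle\big\}+4\kappa^2\|g\|^2. \tag{16}
$$

Now let $\psi=\sum_{i\le j}a_i\psi_i$ be any normalized combination of the first $j$ eigenstates of $H$. Define

$$
y(s)=\sum_{i\le j}a_i\frac{\cosh\kappa_is}{\cosh\kappa_it}\,\psi_i,\qquad\xi=y(0).
$$

Then $y(t)=\psi$ and $\dot y(0)=0$. Since $\kappa_i\ge\kappa$, we also have $\|\xi\|\le\epsilon$. The function $y$ obeys $\ddot y+(H_0-\Lambda^2)y=-vy$, so Duhamel's formula gives

$$
\psi-C(t)\theta\xi=C(t)(1-\theta)\xi-\int_0^tds\,S(t-s)\,v\,y(s). \tag{17}
$$

The right side is supported in $r\le b'+t<R$, and the left side is in the domain of $H_0$. Both therefore lie in $W_2$.

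Put $\eta_0=QC(t)\theta\xi$ and $\eta=\theta\eta_0$. Then

$$
\psi-\eta=[\psi-C(t)\theta\xi]+PC(t)\theta\xi+(1-\theta)\eta_0
$$

lies in $\mathcal D$, and $\|\eta\|\le\|\eta_0\|\le\epsilon$. The operator $QC(t)$ commutes with $H_0$ and has norm at most one. Two applications of Eq. (16) therefore give

$$
\begin{aligned}
\langle\eta|\hat H|\eta\rangle&\le\langle\eta_0|\hat H_0|\eta_0\rangle+4\kappa^2\epsilon^2\\
&\le\langle\theta\xi|\hat H_0|\theta\xi\rangle+4\kappa^2\epsilon^2\\
&\le(E_j-E_*+8\kappa^2)\,\epsilon^2 .
\end{aligned} \tag{18}
$$

The map $\psi\mapsto\psi-\eta$ is linear and $\|\psi-\eta\|\ge1-\epsilon$, so its image is a $j$-dimensional subspace of $\mathcal D$. On the span of $\psi_1,\dots,\psi_j$ the operator $H-E_j$ is nonpositive. The component of $\psi-\eta$ orthogonal to this span is $-\eta_\perp$, where $\eta_\perp$ is the corresponding component of $\eta$. Hence

$$
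\langle\psi-\eta|H-E_j|\psi-\eta\rangle\le\langle\eta_\perp|H-E_j|\eta_\perp\rangle\le\langle\eta|\hat H|\eta\rangle. \tag{19}
$$

Dividing by $\|\psi-\eta\|^2$ and using the min–max principle, we find

$$
E_j^+-E_j\le\frac{E_j-E_*+8\kappa^2}{\{\cosh[\kappa(R-b)-1]-1\}^2}. \tag{20}
$$

This holds for every container. In particular it holds for $H_0^-$, which has the same data and hence the same $E_j^+$. We arrive at our central result,

$$
\boxed{\,0\le E_j^+-E_j^-\le\frac{E_j^--E_*+8\kappa^2}{\{\cosh[\kappa(R-b)-1]-1\}^2}\,} \tag{21}
$$

where now $\kappa=\sqrt{\Lambda^2-E_j^-}>1/(R-b)$, and $E_*$ is the lower of the ground-state energies of $H_0^-$ and $H_0^-+v$.

Thus any two containers with the same data have the same levels to within the right side of Eq. (21). For a fixed level in a container with discrete spectrum, the error is $O(\Lambda^2e^{-2(R-b)\Lambda})$ as $\Lambda\to\infty$.

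The estimate contains neither the volume, nor the shape, nor the level spacing. The strength of the scatterer enters only through $E_j^-$ and $E_*$. The estimate therefore holds at a resonance, and it persists in hard-core and zero-range limits whenever the levels converge.

## VI. Energy shifts in a cubic box

We now show that the exponent in Eq. (21) cannot be increased. Take a periodic cube of side $L=2R$ centered at the origin, with $\Lambda>2\pi/L$. Let $q$ be the smallest multiple of $2\pi/L$ with $q\ge\Lambda$. The functions $e^{iqx}Z(z)$ form an invariant subspace in which all energies are at least $q^2$.

We define a second container $\tilde H_0$ in the same cube. In this one subspace we replace the periodic condition on $Z$ by $Z(\pm L/2)=0$, and we change nothing else. The two containers have identical states below $\Lambda^2$ throughout the cube.

In this section we put $\kappa=\sqrt{q^2-E}$. The periodic Green function of $-d^2/dz^2+\kappa^2$ is

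$$
g(z,z')=\frac{\cosh\kappa(L/2-|z-z'|)}{2\kappa\sinh(\kappa L/2)} .
$$

Imposing the node subtracts $g(z,L/2)\,g(L/2,z')/g(L/2,L/2)$. The Green functions $G=(H_0-E)^{-1}$ and $\tilde G=(\tilde H_0-E)^{-1}$ therefore differ by

$$
G(\mathbf r,\mathbf r')-\tilde G(\mathbf r,\mathbf r')=\frac{e^{iq(x-x')}\cosh\kappa z\,\cosh\kappa z'}{L^2\kappa\sinh\kappa L}. \tag{22}
$$

For the scatterer we choose $v=|u\rangle\langle u|$. Here $u\ge0$ is nonzero, spherically symmetric about $\mathbf r_0=(0,0,z_0)$ with $z_0\ge0$, and zero for $|\mathbf r-\mathbf r_0|>a$. The range about the origin is $b=z_0+a<R$. The form factor

$$
\hat u(k)=\int d^3r\,u(\mathbf r)\,j_0(k|\mathbf r-\mathbf r_0|)
$$

is positive for $0\le k\le2\pi/L$, because $a<L/2$.

On the interval $0<E<(2\pi/L)^2$, the function $F(E)=1+\langle u|G|u\rangle$ increases from $-\infty$ to $+\infty$. Its zero is the lowest level $E_1$.

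The function $e^{iqx}\cosh\kappa z$ solves the free Schrödinger equation at energy $E=k^2$. Its average over a sphere of radius $s$ about $\mathbf r_0$ is therefore $j_0(ks)\cosh\kappa z_0$. By Eq. (22), the lowest level $\tilde E_1$ of the second container is then the solution in the same interval of

$$
F(E)=\frac{\hat u(k)^2\cosh^2\kappa z_0}{L^2\kappa\sinh\kappa L}. \tag{23}
$$

The right side tends uniformly to zero as $\Lambda\to\infty$, while $F$ does not depend on $\Lambda$. Hence $\tilde E_1\to E_1$, and

$$
\tilde E_1-E_1=[1+o(1)]\,\frac{\hat u(k)^2\cosh^2\kappa z_0}{F'(E_1)\,L^2\kappa\sinh\kappa L}\ \ge\ \frac{c}{\Lambda}\,e^{-2(R-z_0)\Lambda}. \tag{24}
$$

Here $k$ and $\kappa$ are evaluated at $E_1$, the inequality holds for large $\Lambda$, and $c>0$ is independent of $\Lambda$.

Any formula based on the scatterer and the states below the cutoff returns the same answer for the two containers. For one of them it must be wrong by at least half of Eq. (24). Since $a$ may be arbitrarily small, $z_0$ may be as close to $b$ as we wish. The coefficient $2(R-b)$ in the exponent is therefore optimal.

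Because $E_1^+\ge\tilde E_1$, Eq. (24) also bounds from below the actual error $E_1^+-E_1$ in the ordinary periodic cube.

## VII. Central potentials, crystals, and traps

For a given container and a central potential, the upper bound converges faster than Eq. (20) guarantees. It converges exponentially even when $b=R$. Suppose that the container has a discrete spectrum and is empty out to a radius $R_0$, where $b\le R\le R_0$ and $b<R_0$.

In the shell $b<r<R_0$, an eigenstate $\psi_i$ is the sum of a regular series $\sum_\mu a_\mu J_l(r)Y_\mu$ and an irregular series $\sum_\mu a'_\mu N_l(r)Y_\mu$. We normalize the free radial solutions $J_l$ and $N_l$ so that they approach $r^l$ and $r^{-l-1}$ at large $l$.

The Volterra equation for the regular solution gives $w_l=r^{l+1}[1+O(1/l)]$ also in the presence of $v$. The ratio $a'_\mu/a_\mu$ is a ratio of Wronskians. Up to sign, its numerator is $\int_0^bdr\,v\,w_l\,rJ_l$ and its denominator is asymptotic to $2l+1$. It is therefore $O(b^{2l})$.

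Square integrability of $\psi_i$ implies $a_\mu=O(r_1^{-l})$ for every $r_1<R_0$. Thus the irregular series converges, with its derivatives, for all $r>b^2/R_0$.

Given $\rho$ with $b^2/R_0<\rho<b$, we continue both series inward and cut off the irregular one smoothly just inside $r=\rho$. The result is a state $\tilde\psi_i$ in the domain of $H_0$. It satisfies $\psi_i-\tilde\psi_i\in W_2$, and $\sigma_i=(H_0-E_i)\tilde\psi_i$ is supported in $r\le\rho$. Duhamel's formula now reads

$$
\cosh(\kappa_it)\,\tilde\psi_i-C(t)\tilde\psi_i=\int_0^tds\,\cosh(\kappa_is)\,S(t-s)\sigma_i ,
$$

and the right side lies in $W_2$ for any $t<R-\rho$.

With $\eta_i=QC(t)\tilde\psi_i/\cosh\kappa_it$, we again have $\psi_i-\eta_i\in\mathcal D$. Since $\tilde\psi_i$ is independent of $\Lambda$, both $\|\eta_i\|^2$ and $\langle\eta_i|\hat H|\eta_i\rangle$ are $O(e^{-2t\Lambda})$. Applying Eq. (19) to linear combinations of the $\psi_i-\eta_i$, we obtain

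$$
E_j^+-E_j=O\big(e^{-2(R-\rho)\Lambda}\big)\quad\text{for every }\rho>b^2/R_0. \tag{25}
$$

If $v$ acts in only finitely many partial waves, the irregular series is finite and any $\rho>0$ is allowed. This applies to the example of Sec. VI with $z_0=0$, which is the s-wave problem in a cube considered in Ref. [8]. Equations (24) and (25) then give the exact rate,

$$
\lim_{\Lambda\to\infty}\Lambda^{-1}\ln(E_1^+-E_1)=-L. \tag{26}
$$

Next, let the container be the unit cell of a crystal with one atom per cell and Bloch boundary conditions. The $\phi_n$ are plane waves, and Eq. (10) is Slater's APW matrix with all partial waves retained. A priori error estimates for APW methods are given in Ref. [18].

Take $R=b$ to be the muffin-tin radius and $2R_0$ to be the nearest-neighbor distance. Equation (25) shows that the band energies converge exponentially in the plane-wave cutoff whenever the spheres do not touch. Any exponent below $2b(1-b/R_0)\Lambda$ is achieved.

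A Coulomb singularity at the nucleus is permitted here. The Volterra estimate needs only that $rv(r)$ be bounded, and Hardy's inequality bounds $\langle\eta_i|v|\eta_i\rangle$ in terms of the norm and kinetic energy of $\eta_i$.

Finally, consider a trap whose potential $V(\mathbf r)$ is bounded in $B$, so that $H_0=-\nabla^2+V$ there. In Sec. III one replaces $\nabla^2$ by $\nabla^2-V$. In Sec. V the localization identity is unchanged. The finite speed of propagation follows by iterating Duhamel's formula in $V$, since each term stays within the same light cone.

Equations (8), (20), and (21) thus hold in traps, with no requirement that $V$ vary slowly. When $V$ is central in $B$, Eqs. (10) and (13) hold as well, with $\beta_l$ computed in the potential $v+V$ and $\lambda_l$ in the potential $V$.

## VIII. Concluding remarks

We have replaced the infinite s-wave sum (1) by two finite determinants, Eqs. (10) and (13), that include every partial wave. Their roots are the best bounds that the states below a cutoff allow, and Eq. (21) gives their accuracy in any container. The exponent $2(R-b)\sqrt{\Lambda^2-E}$ is that of a wave tunneling from the scatterer to the walls and back under a barrier of height $\Lambda^2$. For a short-range scatterer it is twice the exponent of Ewald's splitting.

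Two questions remain open. Our optimality statements refer to general self-adjoint boundary conditions, and the second container of Sec. VI has a nonlocal one. We have not determined whether knowing in advance that the walls are hard permits a better method. Nor have we shown that the improved exponent (25) is optimal for central potentials that scatter in all partial waves.
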